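\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pair}{\mathcal{P}_{2}}
\newcommand{\spk}{\operatorname{sp}}

\title{A short proof of the asymptotic real second-order freeness of independent real matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Redelmeier's theorem that independent real Ginibre, Gaussian orthogonal and real Wishart ensembles, and all other independent ensembles with a multiplicative genus expansion, are asymptotically real second-order free. The proof applies to any independent orthogonally invariant ensembles with second-order limit distributions. It uses neither noncrossing permutations nor Haar integration. One moment estimate gives first-order freeness, the covariance formula and the vanishing of higher cumulants. The two families of spoke diagrams appear as the pairings which commute with two given involutions.
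\end{abstract}

\section{Introduction}

Voiculescu \cite{V} discovered that large independent random matrices in general position behave as free random variables, so that their mixed moments follow from their separate moments by a universal rule. Second-order freeness, due to Mingo and Speicher \cite{MS}, is the corresponding rule for covariances of unnormalized traces. It holds for independent unitarily invariant ensembles \cite{MSS}.

Redelmeier \cite{R1} found that for real matrices the second-order rule has additional terms. Write \(\varphi(A):=\lim_{N\to\infty}\E(\tr(A))\). Let \(A_{1},\ldots,A_{p}\) and \(B_{1},\ldots,B_{p}\), \(p\geq 2\), be centred matrices, each a polynomial in one of several independent ensembles, with cyclically adjacent terms of each list taken from different ensembles. Then, with subscripts modulo \(p\),
\begin{multline}
\label{spokes}
\lim_{N\to\infty}\mathrm{cov}\left(\Tr(A_{1}\cdots A_{p}),\Tr(B_{1}\cdots B_{p})\right)\\
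=\sum_{k=0}^{p-1}\prod_{i=1}^{p}\varphi(A_{i}B_{k-i})+\sum_{k=0}^{p-1}\prod_{i=1}^{p}\varphi(A_{i}B_{k+i}^{T}),
\end{multline}
and the limit is zero for two such products of different lengths. This is Theorem~6.2 of \cite{R1}, which covers real Ginibre, Gaussian orthogonal and real Wishart matrices, together with every ensemble having a genus expansion of the same form. The \(2p\) terms are usually drawn as spoke diagrams between two circles.

The proof in \cite{R1} expands moments over unoriented surfaces, combines the ensembles by induction, and treats centring by inclusion and exclusion. It then isolates the spoke diagrams by a case analysis of the annular noncrossing conditions of \cite{MN}. The recent proof of Wu and Yin \cite{WY} for Gaussian elliptic matrices also passes through annular noncrossing pairings. Mingo and Popa \cite{MP} and Redelmeier \cite{R2} extended the theorem to orthogonally invariant ensembles by means of the Weingarten calculus \cite{CS}. The proof in \cite{R2} uses cumulants of the Weingarten function and the annular noncrossing conditions. The proof in \cite{MP} needs only the multiplicativity of the leading order of that function. It first treats Haar orthogonal matrices, with separate arguments for expectations, covariances and higher cumulants, and then passes to invariant ensembles.

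We give a direct proof. The expected product of entries of \(n\) centred matrices is a combination of Kronecker deltas, indexed by pairings of the \(2n\) row and column positions. Since centred matrices have traces of order \(1\), each coefficient is \(O(N^{-n/2})\), and it is smaller unless the pairing joins the matrices two by two. When we sum over indices to form cyclically alternating traces, a pairing leaves at most \(n/2\) indices free. Thus every term is bounded, and no cancellation has to be found. A pairing for which both bounds are attained commutes with two fixed involutions, and so is determined on each trace by a single value. This gives (\ref{spokes}).

The theorem is not new, even in the generality proved here; our contribution is the proof. The closest earlier work is \cite{MP}, and the use of centring to leave only spoke diagrams appears there and in \cite{MSS,R2}. Expanding the moments of an invariant matrix over pairings, with coefficients determined by traces, is a known technique \cite{CC,CMS}. The Gram matrix we invert is the one underlying the Weingarten calculus \cite{Wg,CS}, but we need only that it tends to the identity after normalization. Lemma~\ref{coefficients} is a moment form of the asymptotic Gaussianity of matrix entries, for which see, e.g., \cite{BCR}. Lemmas~\ref{Euler} and \ref{Weyl} are classical, and we include their short proofs.

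Section~\ref{definitions} fixes notation. In Section~\ref{models} we check that each ensemble covered by \cite{R1} is orthogonally invariant and has a second-order limit distribution. Only these two properties are used afterwards. Section~\ref{exact} gives an exact expansion for several independent ensembles, Section~\ref{asymptotic} estimates its coefficients, and Section~\ref{freeness} deduces the main result, Theorem~\ref{main}.

\section{Notation and definitions}
\label{definitions}

\subsection{Combinatorics}

Let \([n]:=\{1,\ldots,n\}\), and for a set \(K\) of positive integers let \(\pm K:=K\cup(-K)\). We write \(\#(\pi)\) for the number of blocks of a partition \(\pi\), and \(\vee\) for the join of partitions. A {\em pairing} is a partition into blocks of size two, which we also regard as an involution without fixed points. The set of pairings of \(S\) is \(\Pair(S)\). The pairing \(k\mapsto-k\) of \(\pm K\) is denoted by \(\delta\).

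Let \(|S|=2n\) and \(\pi,\sigma\in\Pair(S)\). We call the blocks of \(\pi\vee\sigma\) {\em loops}, since one walks around a block by applying \(\pi\) and \(\sigma\) alternately. The {\em length} \(\ell(L)\) of a loop \(L\) is \(|L|/2\).

\begin{lemma}
\label{loops}
If \(\pi\) and \(\sigma\) share \(h\) pairs, then \(\#(\pi\vee\sigma)\leq(n+h)/2\). Equality holds if and only if \(\pi\) and \(\sigma\) commute. In particular, all loops have length \(2\) if and only if \(\pi\) and \(\sigma\) commute and share no pair.
\end{lemma}
\begin{proof}
The lengths of the loops sum to \(n\), and the loops of length \(1\) are the shared pairs. So there are at most \(h+(n-h)/2\) loops, with equality exactly when all lengths are at most \(2\). The length of a loop is the order of \(\pi\sigma\) on it, so this happens exactly when \((\pi\sigma)^{2}\) is the identity.
\end{proof}

For \(\iota:S\to[N]\), let \(\Delta_{\pi}(\iota)\) be \(1\) if \(\iota\circ\pi=\iota\) and \(0\) otherwise. Then
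\begin{equation}
\label{Gram}
\sum_{\iota:S\to[N]}\Delta_{\pi}(\iota)\Delta_{\sigma}(\iota)=N^{\#(\pi\vee\sigma)}.
\end{equation}
A complex-valued function \(t\) of \(\iota\) is an {\em invariant tensor} if
\[t(\iota)=\sum_{\iota':S\to[N]}t(\iota')\prod_{x\in S}O_{\iota(x)\iota'(x)}\]
for every real orthogonal \(N\times N\) matrix \(O\). Each \(\Delta_{\pi}\) is invariant, because \(OO^{T}=I\).

\subsection{Random variables and matrices}

All random variables have moments of all orders, and may be complex. The classical cumulants \(k_{r}\) are the multilinear functions uniquely determined by the moment-cumulant formula
\[\E(Y_{1}\cdots Y_{r})=\sum_{\rho}\prod_{V\in\rho}k_{|V|}(Y_{j}:j\in V),\]
where \(\rho\) runs over the partitions of \([r]\). They are polynomials in the moments, \(k_{2}\) is the covariance, and mixed cumulants of independent families vanish.

We write \(\Tr\) for the trace and \(\tr:=\frac{1}{N}\Tr\). Given matrices \(A_{1},\ldots,A_{n}\), we call \(k\) the {\em row slot} and \(-k\) the {\em column slot} of \(A_{k}\). For \(\sigma\in\Pair(\pm[n])\), let
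\[\Tr_{\sigma}(A_{1},\ldots,A_{n}):=\sum_{\iota}\Delta_{\sigma}(\iota)\prod_{k=1}^{n}(A_{k})_{\iota(k)\iota(-k)}.\]
This is a product of traces, one for each loop of \(\sigma\vee\delta\). We multiply the matrices in the order in which the loop visits them, and transpose those which it enters at the column slot. For instance, the pairs \(\{k,-l\},\{-k,l\}\) give \(\Tr(A_{k}A_{l})\), and the pairs \(\{k,l\},\{-k,-l\}\) give \(\Tr(A_{k}A_{l}^{T})\). Conversely, any product of traces in which each \(A_{k}\) occurs once, transposed or not, has this form.

\subsection{Limit distributions and freeness}

An {\em ensemble} is a family \(\{X_{\lambda}\}_{\lambda\in\Lambda}\) of \(N\times N\) random matrices, given for each \(N\). Its {\em algebra} consists of the linear combinations of finitely many fixed words in the \(X_{\lambda}\) and \(X_{\lambda}^{T}\), including the empty word \(I\). We allow the coefficients to be any convergent deterministic sequences in \(N\). All limits are as \(N\to\infty\).

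\begin{definition}
An ensemble is {\em orthogonally invariant} if, for every real orthogonal \(O\), replacing each \(X_{\lambda}\) by \(OX_{\lambda}O^{T}\) does not change the joint moments of the entries. It has a {\em second-order limit distribution} if, for all \(A_{1},A_{2},\ldots\) in its algebra, \(\E(\tr(A_{1}))\) and \(k_{2}(\Tr(A_{1}),\Tr(A_{2}))\) converge and \(k_{r}(\Tr(A_{1}),\ldots,\Tr(A_{r}))\to0\) for \(r\geq3\).
\end{definition}

By multilinearity it suffices to check these limits on words. They define the functionals \(\varphi_{1}\) and \(\varphi_{2}\) of \cite{R1} on the polynomials in indeterminates \(x_{\lambda},x_{\lambda}^{t}\). We write \(\varphi(A):=\lim\E(\tr(A))\). A matrix \(A\) is {\em centred} if \(\E(\tr(A))=0\) for every \(N\). If the ensemble has a second-order limit distribution, then the centred matrix \(\mathring{A}:=A-\E(\tr(A))I\) belongs to the algebra whenever \(A\) does.

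We index several ensembles by {\em colours} \(c\in[C]\), and call a matrix {\em monochromatic}, of colour \(c\), if it is taken from the algebra of ensemble \(c\). A product \(A_{1}\cdots A_{p}\) of monochromatic matrices is {\em alternating} if adjacent factors have different colours. It is {\em cyclically alternating} if, moreover, \(p\geq2\) and \(A_{p}\) and \(A_{1}\) have different colours.

\begin{definition}[\cite{R1}]
\label{definition: free}
Ensembles are {\em asymptotically real second-order free} if the following hold.
\begin{enumerate}
\item[(i)] Their union has a second-order limit distribution.
\item[(ii)] \(\varphi(A_{1}\cdots A_{p})=0\) for every alternating product of centred matrices.
\item[(iii)] Let \(A_{1}\cdots A_{p}\) and \(B_{1}\cdots B_{q}\) be products of centred monochromatic matrices, each cyclically alternating or of length one. The covariance of their traces tends to \(0\) if \(p\neq q\), and satisfies (\ref{spokes}) if \(p=q\geq2\).
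\end{enumerate}
\end{definition}

In \cite{R1} the factors in (\ref{spokes}) are written in terms of uncentred matrices. The two forms agree, since \(\E(\tr(\mathring{A}\mathring{B}))=\E(\tr(AB))-\E(\tr(A))\E(\tr(B))\).

\section{The matrix models}
\label{models}

\begin{definition}
An ensemble has a {\em multiplicative expansion} if, for each finite set \(K\) of positive integers, all members \(X_{k}\), \(k\in K\), of the ensemble (repetitions allowed), and all \(\iota:\pm K\to[N]\),
\begin{equation}
\label{expansion}
\E\Bigl(\prod_{k\in K}(X_{k})_{\iota(k)\iota(-k)}\Bigr)=\sum_{\pi\in\Pair(\pm K)}\Delta_{\pi}(\iota)\prod_{L\in\pi\vee\delta}N^{1-\ell(L)}f(L).
\end{equation}
Here the weight \(f(L)\) depends only on \(N\), the restriction of \(\pi\) to \(L\) and the matrices on \(L\), and it converges as \(N\to\infty\).
\end{definition}

\begin{remark}
\label{class}
Every ensemble satisfying the hypotheses of \cite[Section~4]{R1} has a multiplicative expansion. Those hypotheses express expected traces as sums over admissible {\em premaps}, a premap being a permutation \(\alpha\) of \(\pm[n]\) with \(\delta\alpha\delta=\alpha^{-1}\) and \(\alpha(k)\neq-k\) for all \(k\). The cycles of \(\alpha\) come in mirror pairs. Each admissible premap has a convergent weight \(f_{c}(\alpha)\), and both admissibility and the weight factor over the mirror pairs. Put \(f_{c}=0\) on the other premaps.

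When each trace contains a single \(X_{k}\), and the \(Y_{k}\) are deterministic, the formula assumed in \cite{R1} reads
\[\E\Bigl(\prod_{k=1}^{n}\Tr(X_{k}Y_{k})\Bigr)=\sum_{\alpha}N^{\#(\alpha)/2-n}f_{c}(\alpha)\prod_{(k_{1},\ldots,k_{m})}\Tr(Y_{k_{1}}\cdots Y_{k_{m}}).\]
Here \(\#(\alpha)\) counts cycles, \(Y_{-k}:=Y_{k}^{T}\), and the last product takes one cycle from each mirror pair. Let \(Y_{k}\) be the matrix unit in position \((\iota(-k),\iota(k))\). The left side becomes that of (\ref{expansion}). The last product is \(1\) if \(\iota(k)=\iota(-\alpha(k))\) for all \(k\), and \(0\) otherwise, so it equals \(\Delta_{\delta\alpha}(\iota)\). Finally, \(\alpha\mapsto\pi=\delta\alpha\) is a bijection from premaps to pairings, under which mirror pairs of cycles become the loops of \(\pi\vee\delta\). This gives (\ref{expansion}).
\end{remark}

For the three models we verify (\ref{expansion}) directly. We use Wick's formula (see, e.g., \cite{LZ}): if \((g_{x})_{x\in S}\) are jointly Gaussian with mean zero, then
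\[\E\Bigl(\prod_{x\in S}g_{x}\Bigr)=\sum_{\pi\in\Pair(S)}\prod_{\{x,y\}\in\pi}\E(g_{x}g_{y}).\]

\subsection{Real Ginibre and Gaussian orthogonal matrices}

A {\em real Ginibre matrix} \(Z\) has independent real Gaussian entries of mean \(0\) and variance \(1/N\). A {\em Gaussian orthogonal} (GOE) matrix is \(T:=(Z+Z^{T})/\sqrt{2}\). In terms of Kronecker deltas,
\[\E(Z_{ab}Z_{cd})=\frac{\delta_{ac}\delta_{bd}}{N},\qquad\E(T_{ab}T_{cd})=\frac{\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}}{N}.\]
So Wick's formula is (\ref{expansion}) with the following weights. For \(Z\), we take \(f=1\) on loops with pairs \(\{k,l\},\{-k,-l\}\), where \(k,l>0\). For \(T\), we take \(f=1\) on all loops of length \(2\). All other weights are zero.

\subsection{Real Wishart matrices}

Let \(G\) be an \(M\times N\) matrix with independent real Gaussian entries of mean \(0\) and variance \(1/N\). Let \(D_{\lambda}\) be deterministic complex \(M\times M\) matrices such that \(\frac{1}{N}\Tr\) of each nonempty word in the \(D_{\lambda}\) and \(D_{\lambda}^{T}\) converges. The {\em real Wishart matrices} \(W_{\lambda}:=G^{T}D_{\lambda}G\) form one ensemble. Summing over \(a:\pm[n]\to[M]\), we have
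\[\prod_{k=1}^{n}(W_{\lambda_{k}})_{\iota(k)\iota(-k)}=\sum_{a}\prod_{k=1}^{n}(D_{\lambda_{k}})_{a(k)a(-k)}\prod_{x\in\pm[n]}G_{a(x)\iota(x)}.\]
By Wick's formula the last product has expectation \(N^{-n}\sum_{\pi}\Delta_{\pi}(a)\Delta_{\pi}(\iota)\), so the left side has expectation \(N^{-n}\sum_{\pi}\Delta_{\pi}(\iota)\Tr_{\pi}(D_{\lambda_{1}},\ldots,D_{\lambda_{n}})\). This is (\ref{expansion}), with \(f(L)\) equal to \(\frac{1}{N}\Tr\) of the word read along \(L\).

\subsection{Limit distributions}

The next inequality says that a connected surface has Euler characteristic at most \(2\). We need it only for a single ensemble, and never need its equality cases.

\begin{lemma}
\label{Euler}
If \(\pi,\gamma\in\Pair(\pm[n])\) and \(\pi\vee\gamma\vee\delta\) has one block, then
\[\#(\pi\vee\gamma)+\#(\pi\vee\delta)+\#(\gamma\vee\delta)\leq n+2.\]
\end{lemma}
\begin{proof}
The pairs of \(\pi\), \(\gamma\) and \(\delta\) are the \(3n\) edges of a connected multigraph on \(2n\) vertices, whose cycle space over \(\mathbb{F}_{2}\) has dimension \(n+1\). The loops being counted belong to this space, and each edge lies in exactly two of them. Three loops pass through each vertex, and any two of these share an edge there. So a set of loops with sum zero contains all or none of the loops through each vertex, and by connectedness it is empty or contains every loop. The loops therefore satisfy at most one nontrivial linear relation, and number at most \(n+2\).
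\end{proof}

\begin{lemma}
\label{single}
An ensemble with a multiplicative expansion is orthogonally invariant and has a second-order limit distribution.
\end{lemma}
\begin{proof}
Invariance follows from (\ref{expansion}), since each \(\Delta_{\pi}\) is invariant. Let \(Y_{1},\ldots,Y_{r}\) be traces of nonempty words, and write \(Y_{1}\cdots Y_{r}=\Tr_{\gamma}(X_{1},\ldots,X_{n})\), so that \(\#(\gamma\vee\delta)=r\). By (\ref{expansion}) and (\ref{Gram}),
\[\E(Y_{1}\cdots Y_{r})=\sum_{\pi\in\Pair(\pm[n])}N^{\#(\pi\vee\gamma)+\#(\pi\vee\delta)-n}\prod_{L\in\pi\vee\delta}f(L),\]
and likewise for any subfamily of the \(Y_{j}\). The blocks of \(\pi\vee\gamma\vee\delta\) partition the \(r\) traces, and the summand factors over these blocks. By uniqueness in the moment-cumulant formula, \(k_{r}(Y_{1},\ldots,Y_{r})\) is the same sum restricted to those \(\pi\) for which there is one block. By Lemma~\ref{Euler} the exponents of \(N\) are then at most \(2-r\), so \(N^{r-2}k_{r}(Y_{1},\ldots,Y_{r})\) converges. This gives the three required limits. The trace of the empty word is the constant \(N\), for which they are trivial.
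\end{proof}

\section{Combinatorial calculations}
\label{exact}

We begin with the first fundamental theorem of invariant theory for the orthogonal group \cite{Weyl}, in the easy range of dimensions.

\begin{lemma}
\label{Weyl}
If \(|S|=2n\) and \(N\geq n\), then every invariant tensor \(t\) is a linear combination of the \(\Delta_{\pi}\), \(\pi\in\Pair(S)\).
\end{lemma}
\begin{proof}
Invariance under permutation matrices shows that \(t(\iota)\) depends only on the partition of \(S\) into level sets of \(\iota\). Invariance under diagonal sign matrices shows that \(t(\iota)=0\) if a level set has odd size. If the level sets form a pairing \(\pi\), then \(\Delta_{\pi}(\iota)=1\) and \(\Delta_{\sigma}(\iota)=0\) for \(\sigma\neq\pi\). After subtracting a combination of the \(\Delta_{\pi}\), we may thus assume that \(t(\iota)=0\) whenever the level sets form a pairing.

Suppose \(t\neq0\), and choose \(\iota\) with \(t(\iota)\neq0\) taking as many values as possible. Its level sets are even, and some value \(a\) occurs at least four times. So \(\iota\) takes fewer than \(n\) values, and omits some \(b\in[N]\). Let \(\iota'\) be obtained by changing one \(a\) to \(b\). Differentiating the invariance of \(t(\iota')\) under rotations of the \((a,b)\)-plane gives \(t(\iota)=\sum t(\iota'')\), where \(\iota''\) runs over the ways of changing a further \(a\) to \(b\) in \(\iota'\). Each \(\iota''\) takes more values than \(\iota\), so \(t(\iota)=0\), a contradiction.
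\end{proof}

From now on we fix independent orthogonally invariant ensembles, each with a second-order limit distribution. We let \(A_{1},\ldots,A_{n}\) be centred monochromatic matrices, and abbreviate \(\Tr_{\sigma}(A_{1},\ldots,A_{n})\) to \(\Tr_{\sigma}\). A slot has the colour of its matrix, and \(\Pi\) denotes the set of pairings of \(\pm[n]\) in which every pair joins slots of the same colour.

The letter \(F\) stands for a product of traces of centred monochromatic matrices. We allow the empty product \(F=1\), which is the only case needed for (\ref{spokes}). The factors of \(F\) have mean zero, and their cumulants of mixed colours vanish. So their covariances converge and all their other cumulants tend to zero. In particular, \(\E(F)\) converges for every \(F\).

\begin{lemma}
\label{colours}
For \(N\geq n\) there are numbers \(w(\pi)\), \(\pi\in\Pi\), such that
\begin{equation}
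\label{exact formula}
\E(F\Tr_{\sigma})=\sum_{\pi\in\Pi}N^{\#(\pi\vee\sigma)}w(\pi)\qquad\text{for every }\sigma\in\Pair(\pm[n]).
\end{equation}
\end{lemma}
\begin{proof}
Let \(F_{c}\) be the product of the factors of \(F\) of colour \(c\), and let \(K_{c}\) be the set of \(k\) for which \(A_{k}\) has colour \(c\). Conjugating ensemble \(c\) by an orthogonal matrix conjugates these \(A_{k}\) and fixes \(F_{c}\). Hence \(\E\bigl(F_{c}\prod_{k\in K_{c}}(A_{k})_{\iota(k)\iota(-k)}\bigr)\) is an invariant tensor on \(\pm K_{c}\), and Lemma~\ref{Weyl} applies to it. Multiplying over the colours and using independence, we get
\[\E\Bigl(F\prod_{k=1}^{n}(A_{k})_{\iota(k)\iota(-k)}\Bigr)=\sum_{\pi\in\Pi}w(\pi)\Delta_{\pi}(\iota).\]
Now multiply by \(\Delta_{\sigma}(\iota)\), sum over \(\iota\), and use (\ref{Gram}).
\end{proof}

\section{Asymptotic calculations}
\label{asymptotic}

The same coefficients appear in (\ref{exact formula}) for every \(\sigma\). We may therefore find them from the \(\sigma\in\Pi\), for which no trace mixes colours.

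\begin{definition}
Let \(\pi\in\Pi\). If all loops of \(\pi\vee\delta\) have length \(2\), then \(\Tr_{\pi}\) is a product of factors \(\Tr(A_{k}A_{l})\) and \(\Tr(A_{k}A_{l}^{T})\), and we let \(\omega(\pi)\) be the same product with \(\varphi\) in place of \(\Tr\). Otherwise we let \(\omega(\pi):=0\).
\end{definition}

\begin{lemma}
\label{coefficients}
For \(\pi\in\Pi\) we have \(N^{n/2}w(\pi)=\E(F)\omega(\pi)+o(1)\). Hence, for every \(\gamma\in\Pair(\pm[n])\),
\begin{equation}
\label{key}
\E(F\Tr_{\gamma})=\sum_{\pi\in\Pi}N^{\#(\pi\vee\gamma)-n/2}\bigl(\E(F)\omega(\pi)+o(1)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let \(\sigma\in\Pi\). A loop of \(\sigma\vee\delta\) of length \(\ell\) contributes to \(N^{-n/2}\Tr_{\sigma}\) a factor
\[N^{-\ell/2}\Tr(B)=N^{1-\ell/2}\E(\tr(B))+N^{-\ell/2}\Tr(\mathring{B}),\]
where \(B\) is monochromatic. The first summand is deterministic. It is zero if \(\ell=1\), because the \(A_{k}\) are centred; it tends to \(\varphi(B)\) if \(\ell=2\); and it tends to zero if \(\ell\geq3\). Multiply over the loops and by \(F\), and expand. Products of traces of centred monochromatic matrices have bounded expectations, so any term using a second summand has expectation \(O(N^{-1/2})\). Thus
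\[N^{-n/2}\E(F\Tr_{\sigma})=\E(F)\omega(\sigma)+o(1).\]
By (\ref{exact formula}), the left side equals
\[\sum_{\pi\in\Pi}N^{\#(\pi\vee\sigma)-n}\cdot N^{n/2}w(\pi).\]
Now \(\#(\pi\vee\sigma)\) equals \(n\) if \(\pi=\sigma\) and is smaller otherwise. So the matrix \((N^{\#(\pi\vee\sigma)-n})_{\sigma,\pi\in\Pi}\), whose size is fixed, tends to the identity, and so does its inverse. Since \(\E(F)\) is bounded, the first claim follows. Substituting it in (\ref{exact formula}) gives (\ref{key}).
\end{proof}

\section{Freeness}
\label{freeness}

\subsection{First-order freeness}

\begin{lemma}
\label{first order}
If \(A_{1}\cdots A_{n}\) is an alternating product of centred matrices, then \(\varphi(A_{1}\cdots A_{n})=0\).
\end{lemma}
\begin{proof}
We have \(\Tr(A_{1}\cdots A_{n})=\Tr_{\gamma}\), where \(\gamma\) consists of the pairs \(\{-k,k+1\}\), \(k<n\), and \(\{-n,1\}\). Only the last of these can be shared with a \(\pi\in\Pi\), so \(\#(\pi\vee\gamma)\leq(n+1)/2\) by Lemma~\ref{loops}. By (\ref{key}) with \(F=1\), the expected trace is \(O(N^{1/2})\), and we divide by \(N\).
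\end{proof}

\subsection{Second-order freeness}

For cyclically alternating products \(P=A_{1}\cdots A_{p}\) and \(Q=B_{1}\cdots B_{q}\) of centred matrices, let \(\spk(P,Q)\) be the right side of (\ref{spokes}) if \(p=q\), and zero otherwise.

\begin{lemma}
\label{moments}
To each cyclically alternating product \(P\) of centred matrices we may assign a number \(m(P)\) so that, for any such products \(P_{1},\ldots,P_{r}\) and any \(F\),
\[\E\bigl(F\Tr(P_{1})\cdots\Tr(P_{r})\bigr)=\E(F)\sum_{\rho}\prod_{\{j\}\in\rho}m(P_{j})\prod_{\{j,l\}\in\rho}\spk(P_{j},P_{l})+o(1),\]
where \(\rho\) runs over the partitions of \([r]\) into blocks of size one or two.
\end{lemma}
\begin{proof}
List all the factors as \(A_{1},\ldots,A_{n}\). The product of the traces is \(\Tr_{\gamma}\), where \(\gamma\) pairs the column slot of each factor with the row slot of the cyclically next factor of its trace. Every pair of \(\gamma\) joins different colours, so \(\gamma\) shares no pair with any \(\pi\in\Pi\). By Lemma~\ref{loops}, the exponent of \(N\) in (\ref{key}) is at most zero, and is zero exactly when \(\pi\) commutes with \(\gamma\). By the same lemma, \(\omega(\pi)=0\) unless \(\pi\) commutes with \(\delta\) and shares no pair with it. Therefore
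\begin{equation}
\label{commuting}
\E(F\Tr_{\gamma})=\E(F)\sum_{\pi}\omega(\pi)+o(1),
\end{equation}
where we sum over the \(\pi\in\Pi\) which commute with \(\gamma\) and \(\delta\) and share no pair with either. We may drop the condition \(\pi\in\Pi\). Indeed, if \(A_{k}\) and \(A_{l}\) have different colours, then \(\varphi(A_{k}A_{l})=\varphi(A_{k}A_{l}^{T})=0\) by Lemma~\ref{first order}, so the definition of \(\omega\) extends to all pairings and gives zero outside \(\Pi\).

Call the set of slots of one trace a {\em circle}. The circles are the orbits of the group generated by \(\gamma\) and \(\delta\). A pairing which commutes with both thus maps each circle onto a circle, and is determined there by the image of one slot. Being an involution, it fixes some circles and exchanges the others in pairs, which defines a partition \(\rho\). The conditions on \(\pi\) and the weight \(\omega(\pi)\) factor over the blocks of \(\rho\). We define \(m(P)\) to be the sum in (\ref{commuting}) for the single trace \(\Tr(P)\). It remains to show that the pairings which exchange the circles of \(P=A_{1}\cdots A_{p}\) and \(Q=B_{1}\cdots B_{q}\) have total weight \(\spk(P,Q)\).

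There are no such pairings unless \(p=q\). In that case, let \(x_{i},y_{i}\) be the row and column slots of \(A_{i}\), and \(u_{i},v_{i}\) those of \(B_{i}\), with subscripts modulo \(p\). Then
\[\delta(x_{i})=y_{i},\qquad\gamma(y_{i})=x_{i+1},\qquad\delta(u_{i})=v_{i},\qquad\gamma(v_{i})=u_{i+1}.\]
There are \(2p\) choices for \(\pi(x_{0})\). Applying \(\delta\) and \(\gamma\) alternately, we find:
\begin{itemize}
\item if \(\pi(x_{0})=v_{k}\), then \(\pi(x_{i})=v_{k-i}\) and \(\pi(y_{i})=u_{k-i}\) for all \(i\), and the weight is \(\prod_{i=1}^{p}\varphi(A_{i}B_{k-i})\);
\item if \(\pi(x_{0})=u_{k}\), then \(\pi(x_{i})=u_{k+i}\) and \(\pi(y_{i})=v_{k+i}\) for all \(i\), and the weight is \(\prod_{i=1}^{p}\varphi(A_{i}B_{k+i}^{T})\).
\end{itemize}
Each of these \(2p\) pairings commutes with \(\gamma\) and \(\delta\), and shares no pair with them because it exchanges the circles. Their weights sum to \(\spk(P,Q)\).
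\end{proof}

\begin{theorem}
\label{main}
Independent orthogonally invariant ensembles, each with a second-order limit distribution, are asymptotically real second-order free. In particular, this holds for independent ensembles with multiplicative expansions, which include all the ensembles of \cite[Theorem~6.2]{R1} and any combination of real Ginibre, GOE and real Wishart ensembles.
\end{theorem}
\begin{proof}
Condition (ii) of Definition~\ref{definition: free} is Lemma~\ref{first order}.

Consider the variables \(\Tr(B)\), with \(B\) centred and monochromatic, and \(\Tr(P)\), with \(P\) a cyclically alternating product of centred matrices. As noted in Section~\ref{exact}, the \(\Tr(B)\) have only second cumulants in the limit. With Lemma~\ref{moments}, this shows that all joint moments of these variables converge, and that the limits satisfy the moment-cumulant formula with the following cumulants:
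\begin{itemize}
\item \(m(P)\) for \(\Tr(P)\), and \(\spk(P,Q)\) for the pair \(\Tr(P),\Tr(Q)\);
\item \(\lim k_{2}(\Tr(B),\Tr(B'))\) for the pair \(\Tr(B),\Tr(B')\);
\item zero in all other cases.
\end{itemize}
Cumulants are polynomials in moments, so they converge to these values. This proves (iii), including the case of a product of length one.

For (i), we claim that the trace of any product of monochromatic matrices is a linear combination, with convergent coefficients, of the constant \(N\) and the variables above. We use induction on the number of factors. For one factor, \(\Tr(A)=N\E(\tr(A))+\Tr(\mathring{A})\). If there are several and two cyclic neighbours have the same colour, we merge them, rotating the product if necessary. Otherwise we write each factor as \(\mathring{A}+\E(\tr(A))I\) and expand. One term is a \(\Tr(P)\), and the others have fewer factors. This proves the claim. The variables above have bounded means, so expected normalized traces converge. Constants do not affect cumulants of order two or more, so (i) follows by multilinearity.

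The last assertion of the theorem follows from Lemma~\ref{single} and the verifications in Section~\ref{models}.
\end{proof}

\begin{example}
For independent real Ginibre matrices, \(\Tr(Z_{1}Z_{2})\) is a sum of \(N^{2}\) uncorrelated terms of variance \(N^{-2}\), so its variance is \(1\). The first sum in (\ref{spokes}) vanishes, since \(\varphi(Z_{1}^{2})=\varphi(Z_{1}Z_{2})=0\). The second sum gives \(\varphi(Z_{1}Z_{1}^{T})\varphi(Z_{2}Z_{2}^{T})=1\).
\end{example}

\begin{remark}
As in \cite{MP}, one of the ensembles in Theorem~\ref{main} need not be invariant. Conjugating it by an independent Haar orthogonal matrix \(O\) makes it invariant. On traces this has the same effect as conjugating all the other ensembles by \(O^{T}\), which does not change any expected product of traces.
\end{remark}

\begin{remark}
We did not need the value of \(m(P)=\lim\E(\Tr(P))\), but the same argument gives it. On a single circle, a reflection \(x_{i}\mapsto y_{k-i}\) shares a pair with \(\delta\) or \(\gamma\), and a rotation \(x_{i}\mapsto x_{k+i}\) is a pairing only when \(k=p/2\). Hence \(m(P)=\prod_{i=1}^{p/2}\varphi(A_{i}A_{i+p/2}^{T})\) for even \(p\), and \(m(P)=0\) for odd \(p\). This agrees with the rule of real infinitesimal freeness found by C\'{e}bron and Mingo \cite{CM}.
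\end{remark}

\end{document}
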